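\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\tilde{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\ul}{\underline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Power sums and level one characters]{Power sums and characters of
Feigin-Stoyanovsky's type subspaces of level one modules of types
$A_\ell^{(1)}$ and $D_\ell^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 05A19, 05E05}
\keywords{affine Lie algebras, principal subspaces, character formulas,
symmetric polynomials}

\begin{abstract}
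We give a short proof of Trup\v{c}evi\'c's character formulas for
Feigin-Stoyanovsky's type subspaces of level $1$ in types $A_\ell^{(1)}$ and
$D_\ell^{(1)}$. It needs no basis of the subspace. Each weight space is dual
to an algebra generated by power sums, and the formulas give the Hilbert series
of these algebras. We also recover the solutions of the associated recurrence
relations.
\end{abstract}

\maketitle

\section{Introduction}

The study of principal subspaces of standard modules began with the work of
B.\,Feigin and A.\,Stoyanovsky \cite{FS}. M.\,Primc \cite{P1,P2} considered a
variant attached to a minuscule weight $\omega$ of a simple Lie algebra $\g$.
The roots $\gamma$ with $\ip\gamma\omega=1$ are called colors. Their root
vectors span a commutative subalgebra $\g_1$, and the Feigin-Stoyanovsky's type
subspace $W(\Lambda)$ is generated by $\g_1\otimes\C[t,t^{-1}]$ from the
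highest weight vector of $L(\Lambda)$.

G.\,Trup\v{c}evi\'c \cite{T2} found the characters of these subspaces at level
$1$ for $\g$ of type $A_\ell$ with any $\omega$, and of type $D_4$ with
$\omega=\omega_1$. He also stated the formula for $W(\Lambda_0)$ in type
$D_\ell$. His proof starts from the monomial bases of \cite{P2,T1,B}, whose
linear independence is proved with crystal bases or intertwining operators. The
basis monomials are then counted by a series of bijections, the last of which
requires a case analysis. A second proof, for type $A_\ell$ and
$\omega=\omega_\ell$, uses a particle basis and again intertwining operators
\cite{T3}. M.\,Jerkovi\'c's recent formulas in type $B_2$ \cite{J} are also
derived from a basis.

Here we compute the characters without constructing a basis. The only
representation theory we use is the Frenkel-Kac-Segal construction. It shows
that a weight space of $W(\Lambda)$ is dual to an algebra of functions of
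colored points in $\C$, generated by power sums (Lemma \ref{dual}). This algebra
does not depend on $\Lambda$, so all level $1$ modules are treated at once. In
type $A_\ell$ it is a free module over a ring of partially symmetric
polynomials, which gives formula \eqref{charA}. In type $D_\ell$ we filter it
by the number of points of one color. This lowers $\ell$ by one, and since
$D_3=A_3$ we obtain formula \eqref{charD}. The whole proof is contained in
Sections \ref{FS}, \ref{Achar} and \ref{Dchar}.

Describing dual spaces by matrix elements and filtering them by evaluation maps
is the method of \cite{FS,FJMMT}. For linearly independent colors, Lemma
\ref{dual} is essentially in \cite[Section 5]{FJMMT}; our task is to handle
the linear relations between colors. Freeness over symmetric polynomials is used
in \cite[Appendix A]{DFMM} to compute the closely related characters of arc
spaces of Segre varieties. The independence argument in Section \ref{Achar} is
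E.\,Artin's, from Galois theory \cite{A}. The two halves of Proposition
\ref{step} are modelled on the cancellation and factorization properties of
supersymmetric polynomials \cite{St,BR}, and the splitting of the colors there
is that of \cite{T2}. None of these results is assumed.

The paper \cite{T2} also solves recurrence relations for certain series that
count monomials, not all of which are characters of some $W(\Lambda)$. To cover
its theorems in full, we evaluate these series by a short separate argument,
again without the basis theorem. It combines the staircase shift of \cite{T2}
with a description by alternating words, of the kind used by J.\,Dousse and
I.\,Konan \cite{DK}.

Section \ref{FS} contains the reduction to power sums. Section \ref{secA}
treats type $A_\ell$ and Section \ref{secD} type $D_\ell$, in each case first
the characters and then the recurrence relations.

\section{Feigin-Stoyanovsky's type subspace}\label{FS}

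Let $\g$ be simple of type $A_\ell$ or $D_\ell$, with Cartan subalgebra $\h$,
simple roots $\alpha_i$, fundamental weights $\omega_i$, root lattice $Q$ and
root vectors $x_\gamma$. We identify $\h$ with $\h^*$ by the invariant form for
which roots have square length $2$, and we put $\omega_0=0$. Let $\gt$ be the
untwisted affine Lie algebra of $\g$, and write $x(r)=x\otimes t^r$.

Choose a minuscule fundamental weight $\omega$, and let $\Gamma$ be the set of
roots $\gamma$ with $\ip\gamma\omega=1$, the \emph{colors}. A \emph{path} of
weight $\alpha=\sum n_i\alpha_i\in Q$ is a sequence of colors
${\bf p}=(\gamma_1,\dots,\gamma_n)$ with sum $\alpha$. Its length is
necessarily $n=\ip\alpha\omega$. We set $n_0=n_{\ell+1}=0$.

Let $L(\Lambda_k)$ be a standard $\gt$-module of level $1$ with highest weight
vector $v_k$. The subspace $W(\Lambda_k)$ is spanned by the vectors
\begin{equation}\label{vec}
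x_{\gamma_1}(-r_1)\cdots x_{\gamma_n}(-r_n)v_k,
\qquad n\ge0,\ \gamma_s\in\Gamma,\ r_s\in\Z .
\end{equation}
It is graded by the weight $\sum\gamma_s$ and the degree $\sum r_s$. Write
$H(V)=\sum_m q^m\dim V_m$ for the Hilbert series of a graded space, and let
$\chi^\alpha_{W(\Lambda_k)}$ be the Hilbert series of the part of weight
$\alpha$. Recall that the algebra of symmetric polynomials in $n$ variables is
generated by power sums and has Hilbert series $1/(q)_n$, where
$(q)_n=\prod_{i=1}^n(1-q^i)$.

We use the following realization \cite{FK,Se}. Let $M$ be the symmetric algebra
on $\h\otimes t^{-1}\C[t^{-1}]$, with $\deg h(-r)=r$. For $r>0$ let $h(r)$ act
on $M$ as the derivation $h'(-s)\mapsto r\delta_{rs}\ip h{h'}$. Then
$L(\Lambda_k)=\bigoplus_{\lambda\in\omega_k+Q}M\otimes e^\lambda$ and
$v_k=1\otimes e^{\omega_k}$. For suitably normalized root vectors, the series
$x_\gamma(z)=\sum_r x_\gamma(-r)z^{r-1}$ acts by
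\[
x_\gamma(z)(u\otimes e^\lambda)=\pm z^{\ip\gamma\lambda}
\exp\Bigl(\sum_{r>0}\frac{\gamma(-r)}{r}z^r\Bigr)
\exp\Bigl(-\sum_{r>0}\frac{\gamma(r)}{r}z^{-r}\Bigr)u\otimes e^{\lambda+\gamma},
\]
with a sign depending only on $\gamma$ and $\lambda$. Moving the derivations to
the right gives, for a path $\bf p$ of weight $\alpha$, the usual product formula
\begin{equation}\label{prod}
x_{\gamma_1}(z_1)\cdots x_{\gamma_n}(z_n)v_k=\pm\Delta_{\bf p}\,
\exp\Bigl(\sum_{r>0}\sum_{s=1}^n\frac{\gamma_s(-r)}{r}z_s^r\Bigr)
\otimes e^{\omega_k+\alpha},
\end{equation}
\[
\Delta_{\bf p}=\prod_s z_s^{\ip{\gamma_s}{\omega_k}}
\prod_{s<t}(z_s-z_t)^{\ip{\gamma_s}{\gamma_t}} .
\]
Colors are positive roots, and a sum of two colors is never a root. So all
exponents are nonnegative, and $\Delta_{\bf p}$ is a nonzero homogeneous
polynomial of degree $n_k+\frac12\ip\alpha\alpha-n$.

A \emph{configuration} of weight $\alpha$ consists of points
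$z_1,\dots,z_n\in\C$, not necessarily distinct, whose colors
$\gamma_1,\dots,\gamma_n$ form a path of weight $\alpha$. Let $\A^\alpha$ be the
unital algebra of functions on these configurations generated by the power sums
\[
p_r(h)=\sum_{s=1}^n\ip h{\gamma_s}z_s^r,\qquad h\in\h,\ r\geq1 .
\]
These functions do not depend on the numbering of the points. The algebra is
graded by $\deg p_r(h)=r$, and it is zero if there is no path of weight $\alpha$.

\begin{lm}\label{dual}
$\chi^\alpha_{W(\Lambda_k)}=q^{\frac12\ip\alpha\alpha+n_k}H(\A^\alpha)$.
\end{lm}

\begin{proof}
For an orthonormal basis $h_1,\dots,h_\ell$ of $\h$, the exponential in
\eqref{prod} equals $\exp\bigl(\sum_{i,r}h_i(-r)p_r(h_i)/r\bigr)$. Let
$\mathcal E_m$ be its component in $M_m$. The coefficient of a monomial in the
$h_i(-r)$ is a nonzero multiple of the same monomial in the $p_r(h_i)$. Hence
$\phi\mapsto\phi(\mathcal E_m)$ maps $M_m^*$ onto $\A^\alpha_m$.

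By \eqref{prod}, the vectors \eqref{vec} of weight $\alpha$ and degree
$m+\frac12\ip\alpha\alpha+n_k$ are, up to sign, the coefficients of the
polynomials $\Delta_{\bf p}\mathcal E_m$. Let $U\subset M_m$ be their span.
Since every $\Delta_{\bf p}$ is nonzero, $\phi$ vanishes on $U$ exactly when
$\phi(\mathcal E_m)=0$. Thus $U^*\cong\A^\alpha_m$.
\end{proof}

\section{The case $A_\ell$, $\ell\geq1$}\label{secA}

Let $\omega=\omega_m$, $1\le m\le\ell$, and write
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ with orthonormal $\epsilon_i$. The colors are
\[
(ij)=\alpha_i+\dots+\alpha_j=\epsilon_i-\epsilon_{j+1},
\qquad 1\le i\le m\le j\le\ell .
\]
We call $i$ the row and $j$ the column of $(ij)$. A path has weight $\alpha$
exactly when each row $i$ occurs $a_i=n_i-n_{i-1}$ times and each column $j$
occurs $b_j=n_j-n_{j+1}$ times. So we assume
$0\le n_1\le\dots\le n_m\ge\dots\ge n_\ell\ge0$, as otherwise the weight space
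is zero. Here $n=n_m$.

\subsection{Character formula}\label{Achar}

\begin{tm}\label{thmA}
For $k=0,\dots,\ell$,
\begin{equation}\label{charA}
\chi^\alpha_{W(\Lambda_k)}=
\frac{q^{\sum_{i=1}^\ell n_i^2-\sum_{i=1}^{\ell-1}n_in_{i+1}+n_k}\,(q)_{n_m}}
{\prod_{i=1}^m(q)_{n_i-n_{i-1}}\prod_{j=m}^\ell(q)_{n_j-n_{j+1}}}.
\end{equation}
\end{tm}

\begin{proof}
The projections of $\epsilon_1,\dots,\epsilon_{\ell+1}$ span $\h$. So
$\A^\alpha$ is generated by the power sums of the points in each row and the
power sums of the points in each column.

Fix a path of weight $\alpha$. Up to renumbering, every other one arises by
keeping its sequence of rows and applying some $\sigma\in\mathfrak S_n$ to its
sequence of columns. In $R=\C[z_1,\dots,z_n]$, let $R'$ and $R''$ be the
invariants of the stabilizers of these two sequences, and let
$S=R^{\mathfrak S_n}$. The row power sums generate $R'$, and the column power
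sums generate $R''$. Therefore $\A^\alpha$ is identified with the span of the
tuples
\[
\bigl(f\cdot\sigma(g)\bigr)_{\sigma\in\mathfrak S_n},\qquad f\in R',\ g\in R''.
\]
By averaging, $R''$ is a graded direct summand of the finite free $S$-module
$R$, so it has a homogeneous $S$-basis $g_1,\dots,g_N$. The tuples
$(\sigma(g_t))_\sigma$ generate $\A^\alpha$ over $R'$.

They are independent even over $\C(z_1,\dots,z_n)$. If not, take a nontrivial
relation $\sum_tf_t\,\sigma(g_t)=0$, valid for all $\sigma$, with the fewest
nonzero coefficients and with one coefficient equal to $1$. For
$\tau\in\mathfrak S_n$, the differences $\tau(f_t)-f_t$ give a shorter relation,
so they vanish. Thus the $f_t$ lie in the fraction field of $S$, and the case
$\sigma=1$ contradicts the choice of the $g_t$. Consequently
\begin{equation}\label{HA}
H(\A^\alpha)=H(R')\sum_tq^{\deg g_t}=\frac{H(R')H(R'')}{H(S)}
=\frac{(q)_n}{\prod_i(q)_{a_i}\prod_j(q)_{b_j}},
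\end{equation}
and Lemma \ref{dual} gives \eqref{charA}.
\end{proof}

\subsection{Recurrence relations}\label{Arec}

Let $[P]$ be $1$ if $P$ holds and $0$ otherwise, and put
$E((i'j'),(ij))=[i'\le i]+[j'\ge j]$. For $C\subset\Gamma$, let $\chi_C^\alpha$
count by degree the monomials $x_{\gamma_n}(-r_n)\cdots x_{\gamma_1}(-r_1)$ of
weight $\alpha$ that satisfy the difference and initial conditions
\begin{gather}
r_{t+1}-r_t\ge E(\gamma_{t+1},\gamma_t)\quad(1\le t<n),\tag{DC}\\
r_1\ge2,\quad\text{or}\quad r_1=1\text{ and }\gamma_1\in C.\tag{IC}
\end{gather}
Note that (DC) fixes the order of the factors. The recurrence relations of
\cite{T2} concern $\chi_0^\alpha=\chi^\alpha_\emptyset$ and the series
$\chi_{ij}^\alpha$ given by $C=\{(i'j')\mid i'\ge i,\ j'\le j\}$. All of them
equal $1$ for $\alpha=0$. Let $F_\gamma^\alpha$ count the monomials of weight
$\alpha$ that satisfy (DC) and have $r_1=1$, $\gamma_1=\gamma$. Let $X^\alpha$
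be the right side of \eqref{charA} for $k=0$.

\begin{tm}\label{recA}
For $n\ge1$ we have $\chi_0^\alpha=q^nX^\alpha$ and
\begin{align}
F^\alpha_{(ij)}&=X^\alpha\,
\frac{(q^{n_{i-1}}-q^{n_i})(q^{n_{j+1}}-q^{n_j})}{1-q^n},\label{F}\\
\chi_{ij}^\alpha&=X^\alpha\Bigl(q^{n_{i-1}+n_{j+1}}
+q^n\frac{(1-q^{n_{i-1}})(1-q^{n_{j+1}})}{1-q^n}\Bigr).\label{chiij}
\end{align}
\end{tm}

\begin{proof}
We prove \eqref{F} by induction on $n$. Put $\gamma=(ij)$. Both sides vanish if
$a_ib_j=0$, so let $a_i,b_j>0$. For $n=1$ both sides equal $q$. For $n\ge2$,
deleting the rightmost factor and shifting the remaining $n-1$ gives
\[
F_\gamma^\alpha=\frac q{1-q^{n-1}}\sum_{\gamma'}
q^{(n-1)E(\gamma',\gamma)}F_{\gamma'}^{\alpha-\gamma}.
\]
By induction, the sum is $X^{\alpha-\gamma}/(1-q^{n-1})$ times a sum over rows
times a sum over columns. The sum over rows telescopes to
\[
q^{n-1}(1-q^{n_i-1})+(q^{n_i-1}-q^{n-1})=q^{n_i-1}(1-q^{n-1}),
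\]
and the sum over columns to $q^{n_j-1}(1-q^{n-1})$. Hence
$F_\gamma^\alpha=q^{n_i+n_j-1}X^{\alpha-\gamma}$. This is \eqref{F}, because
$\ip\alpha\gamma=a_i+b_j$ and so
\[
X^{\alpha-\gamma}=X^\alpha q^{1-a_i-b_j}(1-q^{a_i})(1-q^{b_j})/(1-q^n).
\]

Summing \eqref{F} gives $\sum_\gamma F_\gamma^\alpha=(1-q^n)X^\alpha$. Raising
every $r_t$ by one adds $n$ to the degree, so $\chi_0^\alpha=q^nX^\alpha$. Finally,
\[
\chi_{ij}^\alpha=\chi_0^\alpha+\sum_{i'\ge i,\,j'\le j}F^\alpha_{(i'j')}
=X^\alpha\Bigl(q^n+\frac{(q^{n_{i-1}}-q^n)(q^{n_{j+1}}-q^n)}{1-q^n}\Bigr),
\]
which equals \eqref{chiij}.
\end{proof}

\section{The case $D_\ell$, $\ell\ge4$}\label{secD}

Let $\epsilon_1,\dots,\epsilon_\ell$ be orthonormal, with
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<\ell$ and
$\alpha_\ell=\epsilon_{\ell-1}+\epsilon_\ell$. Take $\omega=\omega_1=\epsilon_1$.
The colors $\epsilon_1+\epsilon_j$ and $\epsilon_1-\epsilon_j$, $2\le j\le\ell$,
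are denoted by $j$ and $\ul j$. The simple roots
\[
\alpha_1'=\epsilon_2+\epsilon_\ell,\qquad\alpha_2'=\epsilon_1-\epsilon_2,\qquad
\alpha_3'=\epsilon_2-\epsilon_\ell
\]
define a subsystem $D_3=A_3$. Its colors are those of Section \ref{secA} for $m=2$:
\begin{equation}\label{ident}
2=(13),\qquad\ell=(12),\qquad\ul\ell=(23),\qquad\ul2=(22).
\end{equation}

\subsection{Character formula}\label{Dchar}

The set $\Gamma'=\Gamma\setminus\{3,\ul3\}$ is the set of colors of the
subsystem $D_{\ell-1}$ orthogonal to $\epsilon_3$. We write
$\A_{\Gamma'}^\beta$ for its algebras of power sums.

\begin{prop}\label{step}
Let $\mu=\ip\alpha{\epsilon_3}$. Then
\[
H(\A^\alpha)=\sum_{\substack{a,b\ge0\\a-b=\mu}}\frac{q^{ab}}{(q)_a(q)_b}\,
H(\A_{\Gamma'}^{\beta}),\qquad
\beta=\alpha-a(\epsilon_1+\epsilon_3)-b(\epsilon_1-\epsilon_3).
\]
\end{prop}

\begin{proof}
Call the number of points of color $3$ the \emph{type} of a configuration of
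weight $\alpha$. A configuration of type $a$ consists of points
$y_1,\dots,y_a$ of color $3$, points $w_1,\dots,w_b$ of color $\ul3$, where
$b=a-\mu$, and a $\Gamma'$-configuration of weight $\beta$. Let $\res_a$ be
restriction to type $a$. Denoting the generators of $\A^\beta_{\Gamma'}$ by
$p'_r(h)$, $h\perp\epsilon_3$, we have
\begin{align*}
\res_ap_r(\epsilon_3)&=\textstyle\sum_s y_s^r-\sum_t w_t^r,\\
\res_ap_r(h)&=\textstyle p_r'(h)+\ip h{\epsilon_1}\bigl(\sum_s y_s^r+\sum_t w_t^r\bigr).
\end{align*}
So $\res_a$ takes values in $B_a=\A^\beta_{\Gamma'}\otimes S_y\otimes S_w$,
where $S_y$ and $S_w$ are the symmetric polynomials in the $y_s$ and in the
$w_t$. The same formulas show that $S_y$ and the image together generate $B_a$:
\begin{equation}\label{gen}
B_a=S_y\cdot\res_a(\A^\alpha).
\end{equation}

Let $I_a\subset\A^\alpha$ be the graded ideal of functions that vanish on all
types less than $a$. For $a\ge\max(0,\mu)$ these ideals form a finite chain
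from $\A^\alpha$ to $0$, and $I_a/I_{a+1}\cong\res_a(I_a)$. So it is enough to
prove that
\[
\res_a(I_a)=D\,B_a,\qquad\text{where}\quad D=\prod_{s=1}^a\prod_{t=1}^b(y_s-w_t).
\]

Suppose $y_s=w_t$, and give these two points the colors $2$ and $\ul2$ instead.
Their colors still add up to $2\epsilon_1$, so no power sum changes, while the
type drops. Hence every $f\in\res_a(I_a)$ vanishes on $y_s=w_t$. Expand $f$ in a
basis of $\A^\beta_{\Gamma'}$. Each coefficient vanishes on all these
hyperplanes, so it is divisible by $D$. The quotient lies in $S_y\otimes S_w$
because $D$ does. Thus $f\in DB_a$.

For the opposite inclusion, define $g_r\in\A^\alpha$, $r\ge0$, as the
coefficient of $u^{-r-1}$ in
\[
u^{-\mu}\exp\Bigl(\sum_{i\ge1}\frac{p_i(\epsilon_3)}iu^{-i}\Bigr)
=\frac{\prod_t(u-w_t)}{\prod_s(u-y_s)}.
\]
This identity holds on configurations of every type. By continuity we may take
the $y_s$ distinct, and then partial fractions give
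\[
g_r=\sum_s\rho_sy_s^r,\qquad
\rho_s=\frac{\prod_t(y_s-w_t)}{\prod_{s'\ne s}(y_s-y_{s'})}.
\]
For integers $\nu_1,\dots,\nu_a\ge0$ we therefore have a factorization of matrices
\[
(g_{\nu_i+j-1})_{i,j=1}^a=(y_s^{\nu_i})_{i,s}\cdot
\operatorname{diag}(\rho_s)\cdot(y_s^{j-1})_{s,j}.
\]
On types less than $a$ the rank is less than $a$, so the determinant lies in
$I_a$. On type $a$ the determinant is $\pm D\det(y_s^{\nu_i})/\det(y_s^{j-1})$.
These ratios of determinants include all Schur polynomials, so
$\res_a(I_a)\supset DS_y$. (For $a=0$ all determinants are $1$.) Since $I_a$ is
an ideal, \eqref{gen} gives $\res_a(I_a)\supset DB_a$.
\end{proof}

Applying the proposition $\ell-3$ times leaves the colors \eqref{ident}, for
which we have \eqref{HA}. Together with Lemma \ref{dual}, this proves

\begin{tm}\label{thmD}
For $k=0,1,\ell-1,\ell$,
\begin{equation}\label{charD}
\chi^\alpha_{W(\Lambda_k)}=\sum
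\frac{q^{\frac12\ip\alpha\alpha+n_k}\,(q)_{N_2}}
{(q)_{N_1}(q)_{N_2-N_1}(q)_{N_2-N_3}(q)_{N_3}}
\prod_{j=3}^{\ell-1}\frac{q^{a_jb_j}}{(q)_{a_j}(q)_{b_j}},
\end{equation}
where the sum is over all integers $0\le N_1\le N_2\ge N_3\ge0$ and
$a_j,b_j\ge0$ such that
\[
\alpha=\sum_{i=1}^3N_i\alpha_i'+\sum_{j=3}^{\ell-1}
\bigl(a_j(\epsilon_1+\epsilon_j)+b_j(\epsilon_1-\epsilon_j)\bigr).
\]
\end{tm}

For $\ell=4$, write $a=a_3$, $b=b_3$. The last equation has the solutions
\begin{gather*}
N_1=s,\qquad N_2=n_1-n_2+n_3-n_4+2s,\qquad N_3=n_3-n_4+s,\\
a=n_4-s,\qquad b=n_2-n_3-s .
\end{gather*}
Thus
\begin{equation}\label{charD4}
\chi^\alpha_{W(\Lambda_k)}=q^{n_k}\sum_sT_s,\qquad
T_s=\frac{q^{\frac12\ip\alpha\alpha+ab}\,(q)_{N_2}}
{(q)_{N_1}(q)_{N_2-N_1}(q)_{N_2-N_3}(q)_{N_3}(q)_a(q)_b},
\end{equation}
where $\max(0,n_2-n_1)+\max(0,n_4-n_3)\le s\le\min(n_4,n_2-n_3)$. The exponent is
\[
\tfrac12\ip\alpha\alpha+ab=\sum_{i=1}^4n_i^2-n_1n_2-n_2n_3-n_3n_4-s(n_2-n_3+n_4-s).
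\]
This is the formula of \cite{T2} term by term; our $s$ is written there as $i+m'$.

\subsection{Recurrence relations for $D_4$}

Let $\ell=4$ and order the colors by $2>3>4>\ul4>\ul3>\ul2$. Put
$E(\gamma',\gamma)=1+[\gamma'\ge\gamma]$, except that $E(\ul2,2)=0$ and
$E(4,\ul4)=1$. On $\Gamma'$ this is the function $E$ of Section \ref{Arec},
under \eqref{ident}. Define $\chi_C^\alpha$ by (DC) and (IC). The seven series
of \cite{T2} are $\chi^\alpha_\gamma=\chi^\alpha_{C_\gamma}$,
$\gamma\in\Gamma\cup\{0\}$, where $C_0=\emptyset$, $C_4=\{4,\ul3,\ul2\}$, and
$C_\gamma=\{\gamma'\mid\gamma'\le\gamma\}$ otherwise. Set
$\kappa=(1-q^{N_1})(1-q^{N_3})/(1-q^{N_2})$, with $\kappa=0$ if $N_2=0$.

\begin{tm}\label{recD}
In the notation of \eqref{charD4}, $\chi_\gamma^\alpha=\sum_sd_\gamma T_s$, where
\begin{gather*}
d_2=1,\qquad d_3=1-\kappa,\qquad d_4=q^{n_3},\qquad d_{\ul4}=q^{n_4},
\qquad d_0=q^{n_1},\\
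d_{\ul3}=q^{n_3+s}+q^{n_1-b}\kappa,\qquad d_{\ul2}=q^{n_2}+q^{n_1}\kappa .
\end{gather*}
\end{tm}

\begin{proof}
Encode a monomial by the word whose $t$-th letter is $\gamma_t[r_t-t+1]$. Its
degree is $\binom n2$ plus the sum of the bracketed indices. Arrange the letters
in a periodic sequence of blocks:
\[
\dots,\ \{\ul2[0],2[1]\},\ \{3[1]\},\ \{4[1],\ul4[1]\},\ \{\ul3[1]\},\
\{\ul2[1],2[2]\},\ \{3[2]\},\ \dots
\]
Condition (DC) allows $\gamma'[u']$ to follow $\gamma[u]$ when
$u'-u\ge E(\gamma',\gamma)-1$. This says exactly that the next letter is either
the other letter of the same block or any letter of a later block. For each of
the seven sets $C$, condition (IC) permits as a first letter a part of one block
and all letters of later blocks.

Letters of colors $3$ and $\ul3$ form blocks on their own, so they can be
deleted and inserted freely. An admissible word is therefore the same as an
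admissible word with colors in $\Gamma'$, together with a finite set of
permitted letters of colors $3$ and $\ul3$. Sets of $a$ permitted letters of
color $3$ are counted by $q^{\binom{a+1}2+a[3\notin C]}/(q)_a$, and likewise for
$\ul3$. With $\beta=\sum N_i\alpha_i'$ we obtain
\[
\chi_C^\alpha=\sum_s
\frac{q^{\binom n2-\binom{N_2}2+\binom{a+1}2+\binom{b+1}2}}{(q)_a(q)_b}\,
q^{a[3\notin C]+b[\ul3\notin C]}\,\chi^\beta_{C\cap\Gamma'},
\]
where the last factor is a series of type $A_3$. Since $n=N_2+a+b$ and
$\ip\alpha\alpha-\ip\beta\beta=n^2-N_2^2+(a-b)^2$, the fraction equals
$T_s/X^\beta$. For $\gamma=2,3,4,\ul4,\ul3,\ul2,0$ the last factor is, in turn,
\[
\chi^\beta_{13},\quad\chi^\beta_{13}-F^\beta_{(13)},\quad\chi^\beta_{12},\quad
\chi^\beta_{23},\quad\chi^\beta_{22},\quad\chi^\beta_{22},\quad\chi^\beta_0 .
\]
By Theorem \ref{recA}, these equal $X^\beta$ times
\[
1,\quad1-\kappa,\quad q^{N_3},\quad q^{N_1},\quad q^{N_1+N_3}+q^{N_2}\kappa,\quad
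q^{N_1+N_3}+q^{N_2}\kappa,\quad q^{N_2}.
\]
Multiplying by $q^{a[3\notin C]+b[\ul3\notin C]}$ gives the stated $d_\gamma$.
\end{proof}

\begin{rem}
The arXiv version of \cite{T2} has a minus sign before the terms with $\kappa$
in $d_{\ul3}$ and $d_{\ul2}$. This is a misprint: the $A_3$ formula from which
they are derived there has a plus sign. For example, let $\alpha=2\epsilon_1$.
Then $\chi^\alpha_{\ul2}-\chi_0^\alpha$ counts the monomials
$x_2(-r)x_{\ul2}(-1)$ with $r\ge3$. It equals $q^4/(1-q)$, as Theorem \ref{recD}
predicts, whereas the other sign would give $-q^4/(1-q)$.
\end{rem}

\end{document}
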